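\documentclass[prb,amsmath,amssymb]{revtex4}
\newcommand\Pe{\mathrm{Pe}}
\newcommand\dq{\frac{d^3q}{(2\pi)^3}}

\begin{document}

\title{Exact threshold for enhanced reaction kinetics in active media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\textbf{A vesicle carried by molecular motors reaches new regions of a cell quickly, but may be unable to react on the way. Loverdo, B\'enichou, Moreau and Voituriez showed, within a decoupling approximation, that such intermittent transport speeds up reactions in three dimensions when the reaction radius exceeds a value of order $D/v$, where $D$ is the diffusion coefficient and $v$ the motor speed \cite{L08}. Here we determine this threshold exactly. On apolar filament networks, for all distributions of the durations of the two phases and all shapes and reactivities of the target, the gain never exceeds $\max(1,Cv/2D)$, where $4\pi DC$ is the passive rate constant. A gain larger than one can be achieved if and only if $C>2D/v$. We obtain the optimal rate and interaction times just above this threshold. We then show that any net polarity, combined with broadly distributed binding times, removes the threshold altogether. For a small absorbing sphere of radius $a$, the best relative improvement over all transport protocols is positive, and its logarithm is of order $-D/av$.}

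In the model of Ref.~\cite{L08}, a tracer alternates between thermal diffusion, during which it can react, and ballistic runs along filaments, during which it cannot. The backward equations are integro-differential, and were closed by the decoupling hypothesis of Ref.~\cite{B06}. In three dimensions this gave a critical radius $a_c\simeq D/v$, with a prefactor close to $4$ on curves drawn at a fixed binding rate. The same approach was developed in Refs.~\cite{L09,RMP}. Other studies have treated L\'evy relocations in one dimension \cite{Lomholt}, inhomogeneous strategies and explicit networks by numerical methods \cite{Schwarz,Teryoshin}, and the near optimality of Cauchy walks across target sizes \cite{Guinard,Stromieri}. On the mathematical side, it is known that a drift can only increase the mean volume swept by a diffusing ball \cite{Peres}, and this volume has been computed for a constant drift \cite{Hamana}.

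However, deciding whether motors are useful requires a sharp \emph{upper} bound on the volume gained, to be weighed against the time lost in runs. To our knowledge no such bound has been available. In this letter we derive one, with no closure, and use it to settle when active transport can enhance a reaction in three dimensions.

We consider a tracer in $\mathbb R^3$ whose diffusive phases have durations $\theta$ of mean $\tau_1$. Each is followed by a run of displacement $Y$ and duration $|Y|/v$. The mean run length is $\ell=\langle|Y|\rangle=v\tau_2$. Unless stated otherwise, all these variables are independent and all cycles have the same law, which is arbitrary apart from $0<\tau_1,\tau_2<\infty$. We call the network \emph{apolar} if $Y$ and $-Y$ have the same law. This includes the disordered and the nematic orientations of Ref.~\cite{L08}. We measure polarity by $m=|\langle Y\rangle|/\ell$.

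While diffusing, the tracer reacts at rate $k\in(0,\infty]$ when its position relative to a reactant lies in a set $A$. This set is the closure of a smooth bounded open set, and has diameter $R$. We write the passive rate constant as $\kappa_0=4\pi DC$. The length $C\le R$ is the scattering length of the target, and equals its capacitance for $k=\infty$ \cite{Spitzer,Kac}. For a sphere of radius $a$,
\begin{equation}
C=a-\sqrt{D/k}\,\tanh\big(a\sqrt{k/D}\big).
\end{equation}

We now define the kinetic constant. For a given trajectory, let $W(t)$ be the integral over $x$ of the probability that the tracer has reacted by time $t$ with a lone reactant at $x$. Among Poisson distributed reactants of density $n$, the survival probability is exactly $\langle e^{-nW(t)}\rangle$. Since $W$ is subadditive, $W(t)/t$ converges almost surely and in mean to a constant $\kappa$ \cite{Kingman}. In the dilute limit $n\to0$ the reaction time is therefore exponential with rate $K=n\kappa$. This is the rate which Ref.~\cite{L08} estimates from a mean first passage time in a reflecting cell. We study the gain $G=\kappa/\kappa_0$ as a function of the P\'eclet number $\Pe=Cv/D$. All the results below are proved in the Methods section.

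We first discuss the \emph{apolar} case. For all laws of $\theta$ and $Y$, and for all $A$ and $k$,
\begin{equation}\label{bound}
\kappa\le\frac{4\pi DC\,\tau_1+2\pi C^2v\,\tau_2}{\tau_1+\tau_2},
\qquad\text{so that}\qquad G\le\max(1,\Pe/2).
\end{equation}
Conversely, let $\Pe>2$ and fix any symmetric law of $Y$ up to a dilation. Then an exponential law of $\theta$ gives $G>1$ for suitable $\tau_1$ and $\tau_2$. Enhancement is thus possible if and only if
\begin{equation}\label{threshold}
C>2D/v,\qquad\text{that is,}\qquad \kappa_0>8\pi D^2/v .
\end{equation}

This criterion calls for three remarks. (i) It has a simple meaning. An isolated long run of length $y$ reduces the overlap between the regions explored before and after it by about $2\pi C^2y$. Diffusing for the same time would have explored a volume $4\pi DCy/v$. Equation (\ref{bound}) says that independent apolar runs cannot cooperate to do better than this. (ii) The shape and the reactivity of the target enter only through the passive rate constant. Nematic order does not change the threshold. For an absorbing sphere $a_c=2D/v$, which is $20$~nm for the vesicle parameters $D=10^{-2}\,\mu{\rm m^2\,s^{-1}}$ and $v=1\,\mu{\rm m\,s^{-1}}$ of Ref.~\cite{L08}. (iii) The decoupling hypothesis cannot give this value. It replaces $\langle e^{iq\cdot Y}\rangle$ by $1/(1+q^2\ell^2/3)$, which describes runs of mean length $2\ell/\sqrt3$ completed in a mean time $\tau_2$. By (\ref{threshold}), the fully optimized decoupled equations then predict a gain for $\sqrt3<\Pe\le2$, where there is none.

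We next give the \emph{optimal configuration} near the threshold for the disordered model of Ref.~\cite{L08}, in which both durations are exponential and runs are isotropic. Let $\bar r$ be the mean distance between two points drawn independently from the stationary passive reaction flux on $A$. Set $\varepsilon=1-2/\Pe$ and $\beta=\frac25(2\ln2-1)$. As $v$ decreases to $2D/C$,
\begin{equation}\label{onset}
G^{\rm opt}-1\sim\frac{C\,\varepsilon^3}{54\beta\,\bar r},\qquad
\tau_2^{\rm opt}\sim\frac{3\bar r}{v\,\varepsilon},\qquad
\tau_1^{\rm opt}\sim\frac{27\beta\,\bar r^2}{D\,\varepsilon^3},
\end{equation}
where $\sim$ means that the ratio tends to one. For an absorbing sphere $\bar r=4a/3$, so that $G^{\rm opt}-1\simeq0.090\,\varepsilon^3$ and $\tau_2^{\rm opt}\sim4a/(v\varepsilon)$. The value $\tau_2^{\rm opt}\simeq1.078\,a/v$ of Ref.~\cite{L08}, which is independent of $D$, therefore does not extend to this regime. The optimal runs become long and rare, and the gain sets in very slowly. This explains why the threshold appears higher when $\tau_1$ is held fixed.

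We finally turn to \emph{polar} networks, where runs can cooperate. Let the law of $\theta$ be a finite mixture of exponentials with largest rate $\Lambda$, and let the law of $Y$ be arbitrary. Define
\begin{equation}\label{Phi}
z(q)=1-\langle e^{iq\cdot Y}\rangle,\qquad
\zeta(q)=\frac1{\langle e^{-Dq^2\theta}\rangle}-1,\qquad
\Phi=\frac{8\pi}{\ell}\int\dq\,\frac1{q^4}\,{\rm Re}\frac{\zeta z}{\zeta+z}.
\end{equation}
When $\delta=R\sqrt{\Lambda/D}$ is small,
\begin{equation}\label{expansion}
G=\frac{\tau_1+\frac12\Phi\,\Pe\,\tau_2+\tau_1\,O(\delta^{3/2})}{\tau_1+\tau_2},
\end{equation}
with an absolute constant in the error term. Multiplying $Y$ by a large factor and $\theta$ by its square leaves $\Phi$ unchanged, and divides both $\tau_2/\tau_1$ and $\delta$ by that factor. Enhancement is therefore possible whenever $\Pe>2/\Phi$.

For a single exponential, $\liminf\Phi\ge1+m$ as $\tau_1\to\infty$. Hence $\Pe>2/(1+m)$ is sufficient, and $m=0$ gives the converse to (\ref{bound}). The term $m$ is the contribution of the mean drift, familiar from Brenner's result on mass transfer in a slow flow \cite{Brenner}. We do not claim that this condition is necessary when $m>0$.

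Several binding time scales do much more. Suppose that $\theta$ is exponential with mean $4^j\ell^2/D$ with probability proportional to $2^{-j}$, for $j=0,\dots,N$. This is a truncated $\theta^{-3/2}$ distribution. Runs then come in bursts, which displace the tracer about as far as diffusion does on every time scale in the mixture. Each scale adds to $\Phi$, and
\begin{equation}\label{N}
\Phi\ge c\,m^2\,(N-N_0),
\end{equation}
where $c>0$ is absolute and $N_0$ depends only on the law of $Y/\ell$. Thus \emph{for any $m>0$, active transport can enhance the reaction with every target, however small or weakly reactive}.

The size of this effect can be bounded on both sides. Take an absorbing sphere, so that $\Pe=av/D$. Allow any protocol with finitely many runs of speed at most $v$ in each finite time. The runs and their timing may be deterministic or arbitrarily correlated, provided that they are independent of the thermal noise and of the reactant positions. For such protocols set $\kappa=\limsup\langle W(t)\rangle/t$. Then there are constants $c_1,c_2>0$ such that, for all small enough $\Pe$,
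\begin{equation}\label{all}
e^{-c_1/\Pe}\ \le\ \sup_{\rm protocols}G-1\ \le\ e^{-c_2/\Pe}.
\end{equation}
We have not determined the best constants. Note also that the dilute limit is taken first throughout, so that in a finite cell these results concern transport on scales well below the distance between reactants. Within this setting, the conclusion of Ref.~\cite{L08} that motors are of little use to small molecules holds for every protocol, and a sharp threshold at $2D/v$ is a property of independent apolar runs.

\bigskip
\textbf{Methods}

We write $(f,g)=\int fg\,dx$, and use $c$ for positive constants which may change from line to line. No reaction occurs during runs. We therefore count only diffusion time, and treat runs as jumps. The rate per unit diffusion time is $\kappa_1=\kappa(1+\tau_2/\tau_1)$, and the volume gained per cycle is $\Omega=\kappa_1\tau_1$.

Let $V=k{\rm I}_A$, let $p_t$ be the heat kernel, and let $\Gamma_0=1/(4\pi D|x|)$. Kernels act by convolution. The probability that a passive tracer started at $x$ ever reacts is $u_0=\Gamma_0\mu_0$, where the flux $\mu_0=V(1-u_0)$ has mass $\kappa_0$. We shall use
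\begin{equation}\label{abs}
\int\dq\,\frac{1-\cos q\cdot y}{q^4}=\frac{|y|}{8\pi}.
\end{equation}

It is enough to obtain estimates for finite $k$ which are uniform as $k\to\infty$. Indeed $\Omega=\langle\int h(1-h')\,dx\rangle$, where $h$ and $h'$ are the probabilities of reaction along the trajectory during the first cycle and during all the later ones. A diffusive path which meets $A$ almost surely spends a positive time in it. By dominated convergence, $\Omega$ is thus continuous at $k=\infty$. Likewise $\mu_0$ converges weakly to the passive flux on an absorbing target.

\emph{Proof of equation (\ref{bound}).} Let $Q_t=e^{t(D\Delta-V)}$, $T=\langle Q_\theta\rangle$ and $Pf(x)=\langle f(x+Y)\rangle$. Both $T$ and $P$ preserve positivity. On $L^2$ they are self-adjoint contractions, because the network is apolar, and $T\ge0$. The probability of reacting in one diffusive phase is $g=1-T1=\langle\int_0^\theta Q_tV\,dt\rangle$, which is bounded and integrable. Since $Q_t(1-u_0)=1-u_0$,
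\begin{equation}\label{gh}
(g,1-u_0)=\kappa_0\tau_1 .
\end{equation}
The probability of reacting within $N$ cycles is $1-(TP)^N1=\sum_{j<N}(TP)^jg$. Cycle $N+1$ therefore adds a mean volume $\int(TP)^Ng=(g,(PT)^N1)=(g,P(TP)^N1)$. Letting $N\to\infty$ gives the exact expression
\begin{equation}\label{series}
\Omega=\int g-\sum_{j\ge0}\big(g,P(TP)^jg\big),
\end{equation}
in which every term of the sum is nonnegative.

Set $S=T^{1/2}PT^{1/2}$ and $\xi=T^{1/2}Pg$. The terms with $j\ge1$ are $(\xi,S^{j-1}\xi)$. For $0<r<1$ the operator $1-rS$ is positive definite, so for any $\psi\in L^2$ their sum is at least
\[
(\xi,(1-rS)^{-1}\xi)\ge2(\xi,\psi)-(\psi,(1-rS)\psi).
\]
We let $r\to1$, take $\psi=T^{1/2}\chi$ and put $w=g+T\chi$. This gives a Dirichlet principle valid for any law of $\theta$:
\begin{equation}\label{var}
\Omega\le\int g+(\chi,T\chi)-(w,w)+\mathcal E(w),\qquad \mathcal E(w)=(w,(1-P)w).
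\end{equation}

The natural choice $\chi=u_0$ is not square integrable. We take instead the probability $\chi=u_\alpha$ of passive reaction before an independent exponential time of rate $\alpha$. It solves $(\alpha-D\Delta)u_\alpha=V(1-u_\alpha)$, and the mass $\kappa_\alpha$ of the right hand side tends to $\kappa_0$ as $\alpha\to0$. Then $w$ is the probability of passive reaction before the sum of $\theta$ and this exponential time, so that $u_\alpha\le w\le u_0$. Hence $(\chi,T\chi)=(u_\alpha,w-g)\le(w,w)-(u_\alpha,g)$, and
\begin{equation}\label{var2}
\Omega\le(g,1-u_\alpha)+\mathcal E(w).
\end{equation}

By the Markov property, $u_0-u_\alpha\le\alpha(\alpha-D\Delta)^{-1}\Gamma_0\mu_0\le C\sqrt{\alpha/D}$. Also $\int(w-u_\alpha)\le\int g$, because $\int Tu_\alpha\le\int u_\alpha$. Together these give $\|w-u_\alpha\|_2\to0$. Finally, the Fourier transform of $u_\alpha$ is bounded by $\kappa_\alpha/Dq^2$, so (\ref{abs}) gives
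\[
\mathcal E(u_\alpha)\le\frac{\kappa_\alpha^2}{D^2}\int\dq\,\frac{z(q)}{q^4}=\frac{\kappa_\alpha^2\,\ell}{8\pi D^2}.
\]
Since $\mathcal E^{1/2}$ is a seminorm bounded by $\sqrt2\,\|\cdot\|_2$, letting $\alpha\to0$ in (\ref{var2}) and using (\ref{gh}) yields $\Omega\le\kappa_0\tau_1+2\pi C^2\ell$. This is (\ref{bound}).

\emph{Proof of equation (\ref{expansion}).} Let $i(t)$ label the exponential component of the current diffusive phase. It is a finite Markov chain, with stationary law $\pi_i$. Let $f(t)$ be the sum of the jumps made up to time $t$. Let $u_i(x)$ be the probability of ever reacting when starting from $x$ in state $i$, and let $\mu_i=V(1-u_i)$, with mass $|\mu_i|$. Along a path $X_t$,
\[
1-e^{-\int_0^tV(X_r)dr}=\int_0^tV(X_{t'})\,e^{-\int_{t'}^tV(X_r)dr}\,dt'.
\]
Integrating over the starting point gives $\kappa_1=\sum_i\pi_i|\mu_i|$. Averaging at $t=\infty$ gives $u_i=\Gamma_0\mu_i-\sum_jH_{ij}\mu_j$, where
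\[
H_{ij}(x)=\int_0^\infty\big\langle\delta_{ij}\,p_t(x)-\delta_{i(t)j}\,p_t(x+f(t))\big\rangle_i\,dt .
\]
Now $(\mu_0,1-u_i)=(\mu_i,1-u_0)$, since both are equal to $\int V(1-u_0)(1-u_i)$. Substituting the expressions for $u_i$ and $u_0$ gives the reciprocity relation
\begin{equation}\label{recip}
|\mu_i|-\kappa_0=\sum_j(\mu_0,H_{ij}\mu_j).
\end{equation}

The two terms in $H_{ij}$ cancel unless a run occurs before time $t$, which has probability at most $\min(1,\Lambda t)$. Moreover $p_t\le c(Dt)^{-3/2}$, and $|p_t(y+x)-p_t(y)|\le c(Dt)^{-3/2}(R/\sqrt{Dt})^{1/2}$ for $|x|\le R$. Integrating over $t$ and using $C\le R$, we find
\[
\kappa_0\sum_j\sup|H_{ij}|\le c\,\delta,\qquad
\kappa_0\sum_j\sup_{|x|\le R}|H_{ij}(x)-H_{ij}(0)|\le c\,\delta^{3/2}.
\]
The first estimate and (\ref{recip}) give $|\mu_i|=\kappa_0(1+O(\delta))$. Inserting this back into (\ref{recip}),
\[
\frac{\kappa_1}{\kappa_0}=1+\kappa_0F+O(\delta^{3/2}),\qquad
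F=\sum_{i,j}\pi_iH_{ij}(0)=\int\dq\int_0^\infty e^{-Dq^2t}\,\langle1-\cos q\cdot f(t)\rangle\,dt ,
\]
where the average is taken in the stationary state.

We evaluate $F$ as in the Montroll--Weiss theory \cite{MW}. With $\varphi=\langle e^{-r\theta}\rangle$, the time of the first jump has Laplace transform $(1-\varphi)/r\tau_1$. The $j$th jump increases the mean of $1-e^{iq\cdot f}$ by $z(1-z)^{j-1}$. Summing over $j$,
\[
\int_0^\infty e^{-rt}\langle1-e^{iq\cdot f(t)}\rangle\,dt=\frac{(1-\varphi)\,z}{\tau_1r^2\,[1-\varphi(1-z)]}.
\]
At $r=Dq^2$ we have $\varphi=1/(1+\zeta)$. Hence $F=\ell\Phi/(8\pi D^2\tau_1)$, which proves (\ref{expansion}).

\emph{Lower bounds on $\Phi$.} The integrand in (\ref{Phi}) is nonnegative, because
\begin{equation}\label{pos}
{\rm Re}\frac{\zeta z}{\zeta+z}=\frac{\zeta\,(\zeta\,{\rm Re}\,z+|z|^2)}{|\zeta+z|^2}\ge\frac{\zeta|z|^2}{(\zeta+|z|)^2}.
\end{equation}

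For a single exponential, $\zeta=D\tau_1q^2$. We let $\tau_1\to\infty$ and split the integral at $q=(D\tau_1)^{-1/2}$. At fixed $q$, the left hand side of (\ref{pos}) tends to ${\rm Re}\,z$. By Fatou's lemma and (\ref{abs}), the outer part contributes at least $1$ in the limit. In the inner part we set $q=q'/\tau_1$ and use $z=-iq\cdot\langle Y\rangle+o(q)$. Writing $Y_e$ for the projection of $\langle Y\rangle$ on the direction $e$ of $q'$, Fatou's lemma bounds the limit from below by
\[
\frac{8\pi}{\ell}\,\frac1{2\pi^2}\int\frac{de}{4\pi}\int_0^\infty\frac{D\,Y_e^2\,dq'}{D^2q'^2+Y_e^2}
=\frac2\ell\int\frac{de}{4\pi}\,|Y_e|=m .
\]
Thus $\liminf\Phi\ge1+m$.

For the mixture with $N+1$ components, put $y=q\ell$ and $Z=\sum_{j=0}^N2^{-j}\in[1,2]$. Then
\[
1-\langle e^{-Dq^2\theta}\rangle=\frac yZ\sum_{j=0}^N\frac{2^jy}{1+4^jy^2}.
\]
The sum is at most $4$. For $2^{-N}\le y\le1$, one of its terms has $1\le2^jy\le2$ and is at least $2/5$. Hence $y/5\le\zeta\le8y$ for $2^{-N}\le y\le1/8$. We always have $|z|\le y$. If $m>0$, there is also a $y_0\le1/8$, depending only on the law of $Y/\ell$, such that $|z|\ge my/4$ for $y\le y_0$ and half of the directions of $q$. In that region (\ref{pos}) is at least $c\,m^2y$. Therefore $\Phi\ge c\,m^2\int_{2^{-N}}^{y_0}dy/y$, which is (\ref{N}).

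\emph{Proof of equation (\ref{onset}).} There is now a single internal state, and we drop its index. We have $z=1-\arctan(y)/y$ with $y=q\ell$. Put $s=\ell^2/D\tau_1$. The Fourier transform of $H$ is
\[
\frac1{Dq^2}-\frac1{Dq^2+z/\tau_1}=\frac{z}{\tau_1D^2q^4}-\frac{z^2}{\tau_1^2D^3q^6\,(1+sz/y^2)} .
\]
By (\ref{abs}), the first term is the transform of $(\langle|x+Y|\rangle-|x|)/(8\pi D^2\tau_1)$. By symmetry, $0\le\langle|x+Y|\rangle-\ell\le\langle\min(|x|,x^2/2|Y|)\rangle$, which tends to zero as $\ell\to\infty$. For the second term we use dominated convergence and $z/y^2=\int_0^1\nu^2d\nu/(1+\nu^2y^2)$, from which
\[
\frac4\pi\int_0^\infty\frac{z^2}{y^4}\,dy=2\int_0^1\!\!\int_0^1\frac{\nu^2\nu'^2}{\nu+\nu'}\,d\nu\,d\nu'=\beta .
\]
As $\ell\to\infty$ and $s\to0$ we obtain, uniformly for $|x|\le R$,
\begin{equation}\label{H}
H(x)=\frac{s}{8\pi D\ell}\Big[1-\frac{|x|}\ell-\beta s+o\big(R/\ell+s\big)\Big].
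\end{equation}

Equation (\ref{recip}) then gives $|\mu|=\kappa_0(1+O(sR/\ell))$. The difference $\eta=\mu-\mu_0=-V(u-u_0)$ satisfies $\Gamma_0\eta=u-u_0+H\mu$, so that $(\eta,\Gamma_0\eta)\le(\eta,H\mu)\to0$. For any compactly supported Lipschitz function $\psi$, we have $(\eta,\psi)^2\le D\|\nabla\psi\|_2^2\,(\eta,\Gamma_0\eta)$. The mean distance between points drawn from $\mu_0$ and from $\mu$ therefore tends to $\bar r$. Inserting (\ref{H}) into (\ref{recip}) now gives
\begin{equation}\label{B}
B:=\frac{(\kappa_1-\kappa_0)\,\tau_1}{2\pi C^2\ell}=1-\frac{\bar r}\ell-\beta s+o\big(R/\ell+s\big).
\end{equation}
The quantity $B$ does not depend on $v$ at fixed $\ell$ and $s$, and we have exactly
\begin{equation}\label{GB}
G-1=\frac{Cs}{2\ell}\,\frac{B-1+\varepsilon}{1+\tau_2/\tau_1}.
\end{equation}

It remains to show that the optimum lies where (\ref{B}) applies. For exponential $\theta$,
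\[
\kappa_1=\min_\psi\Big\{\int D|\nabla\psi|^2+\int V(1-\psi)^2+\mathcal E(\psi)/\tau_1\Big\}
\]
over functions vanishing at infinity. Indeed $u$ solves the Euler--Lagrange equation of this convex functional, and gives it the value $|\mu|$. So $\kappa_1$ is concave in $1/\tau_1$, and $B$ is nonincreasing in $s$ at fixed $\ell$. The choice $\psi=u_0$ gives $B\le\langle|X+Y|-|X|\rangle/\ell$, where $X$ is the separation of two independent points drawn from $\mu_0$. This bound is continuous in $\ell$, is smaller than one, and vanishes as $\ell\to0$.

By (\ref{GB}), $G>1$ requires $B>1-\varepsilon$. As $\varepsilon\to0$ this forces $\ell\to\infty$. It also forces $s\to0$, since for any small fixed $s_0$, monotonicity and (\ref{B}) give $B\le1-\beta s_0/2$ for all $s\ge s_0$ and large $\ell$. Equation (\ref{B}) then shows that $\bar r/\ell$ and $s$ are $O(\varepsilon)$ wherever $G>1$, and there
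\[
G-1=\frac{Cs}{2\ell}\Big[\varepsilon-\frac{\bar r}\ell-\beta s+o(\varepsilon)\Big].
\]
The leading expression has its unique maximum at $\bar r/\ell=\beta s=\varepsilon/3$, which proves (\ref{onset}).

\emph{Proof of equation (\ref{all}).} We use units in which $a=D=1$, so that $v=\Pe\le1$.

For the lower bound, fix a law of $Y/\ell$ with $m=1$. By (\ref{N}) there is an $N\le c/\Pe$ for which $\Phi\ge4/\Pe$. For this mixture $\delta=2/\ell$ and $\tau_1\le2^{N+1}\ell^2$. Hence $\rho:=\tau_2/\tau_1\ge2^{-N-2}\delta$, and (\ref{expansion}) gives $G-1\ge(\rho-c\,\delta^{3/2})/(1+\rho)$. We choose $\ell$ so that $\delta$ is a small constant times $4^{-N}$. Then $G-1\ge c\,8^{-N}$, as required.

For the upper bound we condition on the protocol. The jumps then define a deterministic step function $f$ on a diffusion time interval $[0,M]$, of total length $L$. We round $M$ up to a positive integer and keep $f$ constant afterwards. We use a first-entry decomposition of the kind applied to moving traps in Ref.~\cite{Bray}.

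Start from a unit density of tracers, and let $\mu(dt,dy)$ count first entries into the ball at time $t\le M$ and position $y$. Its mass is $\langle W\rangle$. Let $\bar p_r(y)$ be the average of $p_r(y-x)$ over $x$ on the unit sphere. If tracers keep moving after entry, the total density remains equal to one, so the density of those which have entered is at most one. Averaging this inequality over the sphere and integrating over time gives
\begin{equation}\label{entry}
M\ge\int\mu(dt,dy)\int_0^{M-t}\bar p_r\big(y+f(t+r)-f(t)\big)\,dr .
\end{equation}
For $|y|\le1$ we have $\int_0^\infty\bar p_r(y)\,dr=1/4\pi$. With $\gamma(r)=\min(r^{-1/2},r^{-3/2})$, we also have $\bar p_r\le c\gamma(r)$ and $|\nabla\bar p_r|\le c\gamma(r)/\sqrt r$.

Let $L_b(r)$ be the length of the jumps made in $[b,b+1+r]$, for $b=0,\dots,M-1$. For $t\in[b,b+1]$, the inner integral in (\ref{entry}) is at least $1/4\pi-c\,e_b$, where
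\[
e_b=(M-b)^{-1/2}+\int_0^\infty\gamma(r)\min\big(1,L_b(r)/\sqrt r\big)\,dr\le c .
\]
The values of $f$ on $[b,b+1]$ can be covered by $1+L_b(0)$ unit balls, and the largest Brownian displacement in unit time has a finite third moment. The mass of $\mu$ in this interval is therefore at most $c(1+L_b(0))$. Since $\sum_bL_b(r)\le(r+2)L$, equation (\ref{entry}) gives
\[
\langle W\rangle\le4\pi M+c\sqrt M+cL+c\int_0^\infty\gamma(r)\min\big(M,(r+2)L/\sqrt r\big)\,dr .
\]
If $L\ge M/2$, the integral is at most $cL$. Otherwise we split it at $r=(L/M)^2$ and $r=(M/L)^2$. The two outer pieces are at most $2L$ each, and the middle integrand is at most $3L/r$. In all cases,
\begin{equation}\label{log}
\langle W\rangle\le4\pi M+c\,L\ln(e+M/L)+c\sqrt M .
\end{equation}

At real time $t$ we have $M+L/\Pe\le t+1$. Setting $x=L/M$ in (\ref{log}), averaging over the protocol and letting $t\to\infty$, we obtain
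\[
G\le\sup_{x>0}\frac{1+c\,x\ln(e+1/x)}{1+x/\Pe}.
\]
For small $\Pe$, this ratio exceeds one only if $x<x_*=(e^{1/(c\,\Pe)}-e)^{-1}$. Since $x\ln(e+1/x)$ is increasing, $G-1\le c\,x_*\ln(e+1/x_*)=x_*/\Pe$. This is the upper bound in (\ref{all}).

\end{document}
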